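# Interaction-Round-a-Face Models with General Integrable Boundaries: The Off-Critical ABF Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the reflection equation of the off-critical Andrews-Baxter-Forrester models with any finite number of boundary states at each height. The irreducible solutions are exactly those obtained from a boundary of height $1$ or $L$ by adjoining fused columns whose strings of spectral parameters do not cross on the elliptic curve. The strings are unique up to explicit symmetries. For any two of these boundaries, the double-row transfer matrices satisfy a closed $su(2)$ hierarchy of functional equations.

## 1. Introduction

### 1.1 Overview

A face model on a strip has commuting double-row transfer matrices when its boundary weights satisfy a reflection equation. Behrend, Pearce and O'Brien [1] developed this framework and found diagonal solutions for the Andrews-Baxter-Forrester (ABF) models [2]. They proved that the resulting transfer matrices obey functional equations of $su(2)$ type. In their setting, each boundary height carries a single state. If it may carry several, the boundary weights become matrices, and finding all integrable boundaries becomes a problem in representation theory.

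We find all irreducible solutions of this problem for every off-critical ABF model, and for the Forrester-Baxter models [3]. The weights are assumed only to be meromorphic. Invertibility, quasi-periodicity and boundary crossing are consequences. We then extend the functional equations of [1] to all the boundaries on the list.

Section 2 sets up the equations and shows that every irreducible solution can be reached from a trivial one. Section 3 states the classification (Theorem 1) and the functional equations (Theorem 2). Section 4 discusses what remains open, and three appendices contain the longer proofs.

### 1.2 Background

Reflection equations go back to Cherednik and Sklyanin [4], and their face versions to [1], Kulish [5] and Ahn and Koo [6]. Scalar solutions are well understood. Fan, Hou and Shi [7] obtained them from the eight-vertex model. Behrend and Pearce constructed ABF solutions by fusion [8]. They also solved the equation directly when the weights are diagonal or all non-zero [9], and noted that boundary inversion and crossing follow from it. Ahn and You [10] treated the trigonometric case. Zhou and Batchelor [11] gave functional equations for non-diagonal scalar weights.

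Matrix-valued solutions can be produced by adjoining columns of faces to a known solution [4, 6, 8, 12]. The construction used here is that one. Our contribution is the converse, together with the criteria for irreducibility and equivalence. We know of no earlier classification of the elliptic solutions with arbitrary multiplicities.

Theorem 1 is modelled on the string theorems of Tarasov and of Chari and Pressley [13], and on their boundary versions due to Molev and Ragoucy [14]. Those results rest on highest weight vectors. Such vectors are not generally available here, since the boundary heights may run from one end of the allowed range to the other. We use instead a descent on a weighted dimension, which ends with Liouville's theorem.

Two further ideas are borrowed. Kang, Kashiwara, Kim and Oh [15] identify simple submodules with images of intertwiners, and Appendix A is a boundary analogue of this. Resolving crossed diagonals of a polygon by Plücker relations is familiar from cluster algebras [16].

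## 2. ABF Models with General Boundary Conditions

### 2.1 Face Weights

Fix $L\ge3$, and put $h=L+1$ and $\lambda=m\pi/h$ with $m$ coprime to $h$. The ABF models have $m=1$. Let $\theta$ be the theta-1 function of nome $e^{i\pi\tau}$, where $\operatorname{Im}\tau>0$. Its zeros form the lattice $\Lambda=\pi\mathbb Z+\pi\tau\mathbb Z$, and $\equiv$ denotes congruence modulo $\Lambda$. We write

$$[u]=\frac{\theta(u)}{\theta(\lambda)},\qquad S_a=[a\lambda],\qquad \zeta_\gamma(u)=[\gamma+u][\gamma-u],$$

and fix square roots $s_a$ of $S_a$.

A path is a sequence of heights in $\{1,\dots,L\}$ with successive differences $\pm1$. For a finite-dimensional graded space $V=\bigoplus_{a=1}^LV_a$, let $P_nV$ be the direct sum, over paths $(a_0,\dots,a_n)$, of a copy of $V_{a_0}$. It is graded by $a_n$.

The face operator $R_j(u)$ changes only $a_j$. Its entries on $(a_{j-1},a_j,a_{j+1})$ are

$$\begin{aligned}
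(a\mp1,a,a\pm1)\to(a\mp1,a,a\pm1)&:\quad[\lambda-u],\\
(a,a\pm1,a)\to(a,a\pm1,a)&:\quad[a\lambda\pm u]/S_a,\\
(a,a\pm1,a)\to(a,a\mp1,a)&:\quad s_{a-1}s_{a+1}[u]/S_a .
\end{aligned}\tag{2.1}$$

The operator $\cup_j$ replaces the height $a_{j-1}=a$ by $\sum_{b=a\pm1}(s_b/s_a)(a,b,a)$. Its transpose is $\cap_j$, and $e_j=\cup_j\cap_j$. An omitted index means $j=1$.

### 2.2 Local Relations and Boundary Weights

The face operators are symmetric. They satisfy the standard Yang-Baxter, inversion and crossing relations [1–3],

$$R_j(u)R_{j+1}(u+v)R_j(v)=R_{j+1}(v)R_j(u+v)R_{j+1}(u),\tag{2.2}$$

$$R(u)R(-u)=\zeta_\lambda(u),\qquad R_j(u)\cup_{j+1}=R_{j+1}(\lambda-u)\cup_j .\tag{2.3}$$

From (2.1), $R(0)=1$, $R(\lambda)=e$ and $\ker R(-\lambda)=\operatorname{im}\cup$.

For $\omega\in\pi\mathbb Z+n\pi\tau$, let $\Gamma_j$ multiply a path by $\exp\big(in\lambda(a_j^2-a_{j-1}^2)/2\big)$. The quasi-periodicity of $\theta$ gives

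$$R_j(u+\omega)=\chi(u)\,\Gamma_{j+1}R_j(u)\Gamma_j^{-1}=\chi(u)\,\Gamma_j^{-1}R_j(u)\Gamma_{j+1},\tag{2.4}$$

where $\chi$ is a nowhere-vanishing scalar. The dependence of $\chi$ and $\Gamma_j$ on $\omega$ is suppressed.

A *boundary* is a graded space $V$ with graded endomorphisms $K(u)$ of $P_1V$, meromorphic on $\mathbb C$, such that on $P_2V$

$$K(v)R(u+v)K(u)R(u-v)=R(u-v)K(u)R(u+v)K(v).\tag{2.5}$$

The components of $K$ are maps $K_b^{ca}(u):V_a\to V_c$, with $a$ and $c$ adjacent to $b$. Setting $B_{\rm R}(a,b,c|u)=(s_b/s_a)K_b^{ca}(u)$ turns (2.5) into the right reflection equation of [1] with $\mu=\lambda$. Other values of $\mu$ only shift $u$. Scalar weights correspond to $\dim V_a\le1$.

A *sub-boundary* is a graded subspace $U$ such that every $K(u)$ preserves $P_1U$. A boundary is *irreducible* if $K$ is not identically zero and there is no non-zero proper sub-boundary.

A *homomorphism* is a graded map $\phi$ with $\phi K(u)=g(u)K'(u)\phi$ for a non-zero meromorphic scalar $g$. It is *strict* if $g=1$, and an *equivalence* if it is invertible. Schur's lemma applies to strict homomorphisms.

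We call a boundary *normal* if $K$ is entire and satisfies the boundary crossing and inversion relations

$$R(2u-\lambda)K(u)\cup=[2u]K(\lambda-u)\cup,\qquad K(u)K(-u)=z(u),\tag{2.6}$$

with $z$ a non-zero scalar function. Since $R$ is symmetric, the first relation can also be written $\cap K(u)R(2u-\lambda)=[2u]\cap K(\lambda-u)$.

The two *vacua* $\Omega_1$ and $\Omega_L$ are one-dimensional, lie at heights $1$ and $L$, and have $K=1$. They are normal, with $z=1$.

### 2.3 Columns

Adjoining a column with parameter $w$ gives the boundary $C_wV$ [4, 6, 8]. Its space is $P_1V$, and its operator is

$$K^w(u)=R(u+w)K(u)R(u-w).\tag{2.7}$$

The operation $C_w$ preserves exact sequences. There are homomorphisms

$$\begin{gathered}
K(w):C_wV\to C_{-w}V,\qquad R(w'-w):C_{w'}C_wV\to C_wC_{w'}V,\\
\cup:V\to C_{w-\lambda}C_wV,\qquad \cap:C_{w+\lambda}C_wV\to V,\qquad \Gamma:C_{w+\omega}V\to C_wV .
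\end{gathered}\tag{2.8}$$

The first two are strict, by (2.5) and (2.2). The next two follow from $R_1(x)R_2(x+\lambda)\cup_1=\zeta_\lambda(x)\cup_2$, the same relation with $1$ and $2$ exchanged, and their transposes. All of these are consequences of (2.3). For the last, (2.4) gives

$$K^{w+\omega}(u)=\frac{\chi(u+w)}{\chi(u-w-\omega)}\,\Gamma^{-1}K^w(u)\Gamma .$$

In particular, $\Gamma:C_{\omega/2}V\to C_{-\omega/2}V$ and $\Gamma K(w)\Gamma:C_{w+\omega}V\to C_{-w-\omega}V$ are strict.

Let $V$ be irreducible, and let $U$ be a non-zero sub-boundary and $Q$ a non-zero quotient of $C_wV$. The maps induced by $\cap$ and $\cup$ are non-zero, because all their coefficients $s_b/s_a$ are. Hence

$$\cap:C_{w+\lambda}U\to V\ \text{ is onto},\qquad \cup:V\to C_{w-\lambda}Q\ \text{ is injective}.\tag{2.9}$$

If $V$ is normal, so is $C_wV$. Indeed, (2.2) and (2.3) give

$$\begin{aligned}
R_2(2u-\lambda)K^w(u)\cup_2&=R_2(2u-\lambda)R_1(u+w)R_2(\lambda-u+w)K(u)\cup_1\\
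&=R_1(\lambda-u+w)R_2(u+w)R_1(2u-\lambda)K(u)\cup_1\\
&=[2u]K^w(\lambda-u)\cup_2 ,
\end{aligned}$$

and $z$ is multiplied by $\zeta_{w-\lambda}\zeta_{w+\lambda}$.

### 2.4 Reduction to a Vacuum

**Proposition 1.** *Every irreducible boundary is equivalent to a composition factor of some $C_{w_1}\cdots C_{w_n}\Omega$, with $\Omega$ a vacuum. In particular, it is equivalent to a normal boundary.*

*Proof.* Define the weighted dimension

$$d(V)=\sum_a\sin(\pi a/h)\dim V_a .$$

It is additive, it takes finitely many values below any bound, and $d(C_wV)=2\cos(\pi/h)\,d(V)$. We use induction on $d$.

Suppose that some $C_wV$ is reducible. Either a non-zero sub-boundary or the corresponding quotient has $d\le\cos(\pi/h)\,d(V)$. Passing to a minimal sub-boundary or quotient of it, we obtain $V'$ with $d(V')<d(V)$. By (2.9), $V$ is a composition factor of $C_{w\pm\lambda}V'$. This also shows that the operator of $V'$ is not identically zero, so the induction hypothesis applies.

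Suppose instead that every $C_wV$ is irreducible. By Weierstrass's theorem, we may rescale $K$ to be entire and nowhere zero. Each $K(w)$ is then a non-zero homomorphism between irreducible boundaries, so it is invertible. A further rescaling gives $\det K=1$.

By Schur's lemma, $K(w+\omega)$ is a multiple of $\Gamma K(w)\Gamma$. The entries of the diagonal matrix $\Gamma$ have modulus one, and taking determinants shows that the multiple does too. The entries of $K$ are therefore bounded, and so constant. Since $K(0)$ is a strict endomorphism of $C_0V$, the constant is a scalar. Thus $V$ is one-dimensional, at some height $a$.

Finally take $\omega=\pi\tau$. By Schur's lemma, $\Gamma$ is proportional to $K(\omega/2)$, so it is scalar. For $1<a<L$, however, its two eigenvalues have ratio $e^{2ia\lambda}\ne1$. Hence $V$ is a vacuum. ∎

## 3. Fusion and Classification

### 3.1 Strings

Let $\beta-\alpha=\ell\lambda$ with $1\le\ell\le h$. We define

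$$\langle\alpha,\beta\rangle V=C_{\alpha+\lambda}C_{\alpha+2\lambda}\cdots C_{\beta-\lambda}V\Big/\sum_{j=1}^{\ell-2}\operatorname{im}\cup_j ,$$

and set $\langle\beta,\beta\rangle V=0$. We call $\langle\alpha,\beta\rangle$ a *string* of length $\ell$, with ends $\alpha,\beta$ and interior points $\alpha+\lambda,\dots,\beta-\lambda$. It is the fused column of level $\ell-1$ [1, 17]. In particular, $C_w=\langle w-\lambda,w+\lambda\rangle$.

In the quotient, all paths with given ends are proportional, and those containing $(1,2,1)$ or $(L,L-1,L)$ vanish. The paths from $b$ to $c$ therefore span a space of dimension $A^{\ell-1}_{bc}$. Here $A^q$ is the fused adjacency matrix: $A^q_{bc}=1$ if

$$b-c\in\{-q,-q+2,\dots,q\}\quad\text{and}\quad q+2\le b+c\le2L-q,$$

and $A^q_{bc}=0$ otherwise. The matrix $A^{L-1}$ reverses heights, and $A^L=0$.

For $1\le\ell\le h-1$ there is an exact sequence

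$$0\to\langle\alpha+\lambda,\beta\rangle V\to C_\alpha\langle\alpha,\beta\rangle V\to\langle\alpha-\lambda,\beta\rangle V\to0 .\tag{3.1}$$

The first map is induced by the outermost $\cup$. It is injective by the fusion rule $A^1A^q=A^{q-1}+A^{q+1}$, and the rest holds by construction.

Now let $V$ be normal, $2\le\ell\le h-1$ and $w_j=\beta-j\lambda$. The operator of $\langle\alpha,\beta\rangle V$ is divisible by

$$\prod_{j=1}^{\ell-2}[u-w_j][\lambda-u-w_j].\tag{3.2}$$

To see this, put $u=\lambda-w_j+\omega$. The row to the left of $K$ contains $R_{j+1}(\omega)R_j(\lambda+\omega)$. By (2.4), the image of this factor lies in $\operatorname{im}\cup_j$, which the later faces preserve. So the operator vanishes on the quotient.

For generic $\beta$, (2.6) then gives zeros at $u\equiv w_j$, and all these zeros are distinct. Divisibility extends to every $\beta$ by holomorphy.

We always divide by (3.2). The result is normal, and multiplying out the factors $\zeta$ gives

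$$z_{\langle\alpha,\beta\rangle V}=\zeta_\alpha\,\zeta_\beta\,z_V .\tag{3.3}$$

### 3.2 Irreducible Boundaries

A string is *proper* if $2\le\ell\le h-2$. Its *pair* is the unordered set $\{\alpha,\beta\}\subset\mathbb C/\Lambda$, taken up to an overall sign.

Two strings *cross* if, for one of the two relative signs of their pairs, the four ends are distinct, lie in one coset $\{\gamma+j\lambda:j\in\mathbb Z/h\}$, and alternate in its cyclic order.

**Theorem 1.** *Consider the products*

$$V=\langle\alpha_1,\beta_1\rangle\cdots\langle\alpha_r,\beta_r\rangle\,\Omega,\qquad r\ge0,\tag{3.4}$$

*of proper strings acting on a vacuum.*

*(a) The product is irreducible if and only if no two of its $r$ strings cross.*

*(b) Every irreducible boundary is equivalent to such a product.*

*(c) Equivalent irreducible products have the same multiset of pairs. Conversely, irreducible products with the same multiset of pairs are equivalent, after exchanging $\Omega_1$ and $\Omega_L$ in one of them if necessary.*

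The proof is in Appendices A and B. It covers all positions of the ends, including coincident ends and half-periods.

Thus every irreducible solution of (2.5) is, up to a scalar factor, a matrix of theta functions of order $2r$. For $\Omega=\Omega_1$, its multiplicities and inversion function are

$$\dim V_a=\big(A^{\ell_1-1}\cdots A^{\ell_r-1}\big)_{1a},\qquad z=\prod_{i=1}^r\zeta_{\alpha_i}\zeta_{\beta_i}.\tag{3.5}$$

### 3.3 Scalar Boundary Weights

One string of length $a$ on $\Omega_1$ gives a boundary fixed at height $a$. The component with $b=a+1$ is read off from the straight path, and (2.6) determines the other. Up to a common sign,

$$K^{aa}_{a\pm1}(u)=[u\pm\alpha][u\mp a\lambda\mp\alpha].$$

These are the weights of [1], with $\xi=\alpha$. Two strings give the non-diagonal weights constructed in [8].

Three or more proper strings always give some $\dim V_a\ge2$. Two strings already produce two heights $c$ and $c+2$. For a third string, the fusion rules give $\big((A^{\ell-1})^2\big)_{c,c+2}\ge A^2_{c,c+2}=1$, so some height is reached from both. Further strings preserve this multiplicity.

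The irreducible scalar solutions are therefore exactly those with $r\le2$. All solutions with $r\ge3$ lie outside the scalar analyses of [7, 9, 10].

### 3.4 Double-Row Transfer Matrices

Take a right boundary $(V,K)$, and a second boundary $(V',K')$ rotated through $\pi$ to stand on the left. The double-row transfer matrix acts on graded maps $f:V'\to V$ by

$$D(u)f=\cap\,K(u)\,f\,K'(\lambda-u)\,\cup .\tag{3.6}$$

The bulk is included in $V$. A lattice of width $N$ with inhomogeneities $v_j$ has $V=C_{v_1}\cdots C_{v_N}V_{\rm R}$, and fused bulk columns are strings. For scalar weights, (3.6) is the matrix of [1] up to a diagonal similarity.

### 3.5 Functional Equations

**Theorem 2.** *Let $V$ and $V'$ be normal, with $V'$ irreducible, and put $Z=z_Vz_{V'}$. Define $T^{-1}=0$ and $T^0(u)=[2u-2\lambda]$, and define $T^1,\dots,T^L$ by*

$$[2x-\lambda]\,T^q(u)D(x)=[2x]\,Z(x-\lambda)\,T^{q-1}(u)+[2x-2\lambda]\,T^{q+1}(u),\qquad x=u+q\lambda .\tag{3.7}$$

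*Then $T^L(u)=0$.*

The proof is in Appendix C, where the $T^q$ are obtained from fused double rows.

By Theorem 1, this result applies to every pair of irreducible integrable boundaries. With the normalisation (3.3), $Z$ is the product of $\zeta_\gamma$ over the ends of all strings in the bulk and at both sides. For a homogeneous bulk with one string at each side, (3.7) is the hierarchy of [1] at $\mu=\lambda$, with its fused matrices rescaled.

## 4. Discussion

Away from criticality, fusion produces every irreducible integrable boundary of the ABF models. The boundaries enter the functional equations only through the ends of their strings.

If $K(u)$ is Hermitian for real $u$, orthogonal complements of sub-boundaries are again sub-boundaries. Such a solution is a direct sum of solutions from Theorem 1 and of zero solutions. For general reducible solutions we determine the composition factors, but not the possible extensions between them.

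The proof uses both periods of $\theta$, so it makes no statement at zero nome. The descent uses the fact that the adjacency matrix has norm less than $2$. It therefore does not directly extend to the dilute models, the higher-rank models, or the reflection equations with fused auxiliary rows.

## Appendix A: Adjoining a Single Column

In this appendix, $V$ is irreducible and normal. We prove three statements.

- **(A1)** If $z(w)\ne0$, then $C_wV$ is irreducible.
- **(A2)** If $z$ and $\zeta_w$ vanish to the same order at $w$, then $C_wV$ has at most two composition factors.
- **(A3)** For any $w$, either $C_wV$ has exactly one irreducible sub-boundary, or $2w\equiv0$ and $C_wV$ is a direct sum of two irreducible boundaries.

Write $F(u,t)=K^t(u)$, with subscripts for partial derivatives, and $\dot K=dK/du$. If $U$ is a sub-boundary of $C_wV$, then $P_1U$ is preserved by $F(u,w)$, by $F_u(u,w)$ and by $\Gamma_2$.

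**Step 1: half-periods.** At $u=\omega/2$, (2.6) gives $R(\omega-\lambda)K(\omega/2)\cup=0$. By (2.4), the kernel of $R(\omega-\lambda)$ is $\Gamma\operatorname{im}\cup$. Hence $K(\omega/2)=\Gamma k$ for a graded endomorphism $k$ of $V$.

Both $K(\omega/2)$ and $\Gamma$ are strict homomorphisms, so $k$ commutes with $K^{\omega/2}(u)$. It commutes with $R$, and hence also with $K(u)$. So $k$ is a scalar, and (2.3) and (2.4) give

$$K(\omega/2)=k\Gamma,\qquad F(\omega/2,t)=k\,\chi(t-\omega/2)\,\zeta_\lambda(t-\omega/2)\,\Gamma_2 .\tag{A.1}$$

**Step 2: every non-zero sub-boundary $U$ of $C_wV$ contains $\operatorname{im}K(-w)$.** By (2.6),

$$F(\lambda+t,t)=[2\lambda+2t]\,K(-t)\,e .$$

If $[2\lambda+2w]\ne0$, it follows that $K(-w)e$ preserves $P_1U$.

Otherwise $\lambda+w$ is a half-period, and we differentiate at $t=w$. This shows that $F_u+F_t$ is a non-zero multiple of $K(-w)e$. By (A.1), $F_t$ is a multiple of $\Gamma_2$, so again $K(-w)e$ preserves $P_1U$.

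By (2.9), $\cap P_1U=V$. Hence $K(-w)\cup V\subset P_1U$, which is the claim.

**Step 3: the case $w=\omega/2$, $K(w)=0$, $\dot K(w)\ne0$.** Differentiating (2.5) shows that $\kappa=\Gamma^{-1}\dot K(w)$ is a strict endomorphism of $C_wV$. Let $U$ be an irreducible sub-boundary. Since $F_u(w,w)=\chi(0)\Gamma_2\kappa$, the map $\kappa$ preserves $U$. It therefore acts on $U$ as a scalar $\epsilon$.

From (2.4) and the two forms of boundary crossing,

$$F(\lambda-t,t)=[2\lambda-2t]\,eK(t),$$

$$F(\lambda+t-\omega,t)=\frac{\chi(\lambda+2t-2\omega)}{\chi(\lambda-\omega)}\,[2\lambda+2t-2\omega]\,\Gamma^{-1}K(\omega-t)\,e\,\Gamma .$$

Differentiating both at $t=w$ and subtracting gives

$$2F_u(\lambda-w,w)=-[2\lambda-\omega]\,(e\Gamma\kappa+\kappa e\Gamma).$$

Thus $(\kappa+\epsilon)e\Gamma$ preserves $P_1U$. Applying (2.9) to $\Gamma U\subset C_{-w}V$, we obtain $\operatorname{im}(\kappa+\epsilon)\subset U$.

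If $\epsilon=0$ for every such $U$, then $\operatorname{im}\kappa$ is the only irreducible sub-boundary. If $\epsilon\ne0$ for some $U$, then $\kappa^2=\epsilon^2$ and $U=\ker(\kappa-\epsilon)$. By the same argument, $\ker(\kappa+\epsilon)$ is zero or irreducible.

**Proof of (A1).** Here $K(-w)$ is invertible, so Step 2 applies.

**Proof of (A2).** Suppose first that $2w\not\equiv0$, so that the zero of $z$ is simple. If $K(w)v=0$, differentiating $K(-u)K(u)=z(u)$ gives $K(-w)\dot K(w)v=\dot z(w)v$. Hence $\ker K(w)=\operatorname{im}K(-w)$. By Step 2, each of $\operatorname{im}K(\pm w)$ is zero or irreducible, which proves the claim.

Suppose now that $2w\equiv0$, so that the zero is double. If one of $K(\pm w)$ is non-zero, it is invertible by (A.1). Then $C_wV\cong C_{-w}V$ is irreducible by Step 2. If both vanish, $\dot K(w)$ is invertible, and Step 3 applies with $\epsilon\ne0$.

**Proof of (A3).** Suppose that $K$ vanishes at $p$, to second order if $2p\equiv0$. Then (2.6) gives $K(\lambda-p)=0$. When $p=\lambda/2$, differentiating (2.6) shows that this zero is at least double. So $K(u)/\big((u-p)(\lambda-u-p)\big)$ is again normal.

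Repeating this division, we may assume that $K(-w)\ne0$ if $2w\not\equiv0$, and that $K$ vanishes at most to first order at $w$ if $2w\equiv0$. The claim then follows from Steps 1–3.

## Appendix B: Proof of the Classification

### B.1 Relations between Strings

Let $G$ be the free abelian group on the equivalence classes of irreducible boundaries. A normal boundary defines an element of $G$ through its composition factors. The operation $C_w$ defines an operator $x_w$ on $G$, and

$$x_{w+\omega}=x_w,\qquad x_{-w}=x_w,\qquad x_wx_{w'}=x_{w'}x_w .$$

The first relation comes from $\Gamma$. For the others, the maps (2.8) are strict isomorphisms at generic parameters. Traces of products of components of the dressed operators are holomorphic in those parameters, so they agree for all values. By the Brauer-Nesbitt theorem, the composition factors agree as well.

Let $\sigma(\alpha,\beta)$ be the operator on $G$ defined by $\langle\alpha,\beta\rangle$. By (3.1),

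$$\sigma(\alpha-\lambda,\beta)+\sigma(\alpha+\lambda,\beta)=x_\alpha\,\sigma(\alpha,\beta).\tag{B.1}$$

So $\sigma(\alpha,\beta)$ is the tridiagonal determinant, or continuant, in $x_{\alpha+\lambda},\dots,x_{\beta-\lambda}$. In particular, $\sigma(-\beta,-\alpha)=\sigma(\alpha,\beta)$. For $\alpha,\beta,\gamma,\delta$ in this order, with $\delta-\alpha$ of length at most $h$, Euler's identity for continuants reads

$$\sigma(\alpha,\gamma)\sigma(\beta,\delta)=\sigma(\alpha,\beta)\sigma(\gamma,\delta)+\sigma(\alpha,\delta)\sigma(\beta,\gamma).\tag{B.2}$$

Taking $\gamma=\alpha+(h-1)\lambda$ and $\delta=\alpha+h\lambda$ gives

$$\sigma(\alpha,\beta)=\sigma(\beta,\alpha+h\lambda)\,\sigma(\alpha,\alpha+(h-1)\lambda).$$

The last factor exchanges the two vacua. The class of a product (3.4) therefore depends only on its pairs, up to this exchange. This proves the converse in (c). It also allows us to take all lengths at most $h/2$.

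We shall use the following observation.

> **(∗)** If two proper strings with lengths $\ell\le\ell'\le h/2$ do not cross, no interior point of the first is congruent to plus or minus an end of the second.

Indeed, suppose that one end of the second string lay at position $s$ from the start of the first, with $0<s<\ell$. Its other end would lie at position $s+\ell'$ or $s+h-\ell'$. Both are strictly between $\ell$ and $h$, so the strings would cross.

### B.2 Irreducibility

If two strings cross, (B.2) writes the class of the product as a sum of two non-zero products. The product is then reducible.

Suppose that no two strings cross, and argue by induction on $r$. Apply a shortest string $\langle\alpha,\beta\rangle$ last, to the irreducible product $V$ of the others. By (∗) and (3.5), $z_V$ is non-zero at its interior points.

The points $-\alpha$ and $-\beta$ cannot both be congruent to interior points. For if $-\alpha\equiv\alpha+s\lambda$ and $-\beta\equiv\alpha+t\lambda$ with $0<s,t<\ell$, then $h$ divides $\ell-s+t$. But this integer lies between $2$ and $2\ell-2<h$. Replacing the string by $\langle-\beta,-\alpha\rangle$ if necessary, we may assume that $-\beta$ is not congruent to an interior point.

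Put $U_j=\langle\beta-j\lambda,\beta\rangle V$. Then $U_1=V$, and $U_2$ is irreducible by (A1). Suppose that $U_j$ is irreducible, with $2\le j<\ell$, and let $w=\beta-j\lambda$. The inversion function of $U_j$ is $\zeta_w\zeta_\beta z_V$, and the last two factors are non-zero at $w$.

By (A2), $C_wU_j$ has at most two composition factors. By (3.1), it is an extension of the non-zero boundaries $U_{j+1}$ and $U_{j-1}$. Hence $U_{j+1}$ is irreducible, and (a) follows.

### B.3 Completeness

By Proposition 1, an irreducible $V$ is a composition factor of some product (3.4). Choose such a product with least $d$.

If two of its strings crossed, (B.2) would split it into two products with smaller $d$, and $V$ would occur in one of them. Any improper strings that arise can be dropped, at the cost of exchanging the vacua. This contradicts minimality.

So the product is irreducible by (a), and it is equivalent to $V$. This proves (b).

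### B.4 Uniqueness

We use induction on $d(V)$. Let $V$ be equivalent to two products. If neither has a string, there is nothing to prove. Otherwise, let $\langle\alpha,\beta\rangle$ be a string of least length $\ell\le h/2$ occurring in either. Write the product containing it as $\langle\alpha,\beta\rangle X$.

By (3.1), $C_\alpha V$ has the proper sub-boundary $U=\langle\alpha+\lambda,\beta\rangle X$. It is irreducible by (∗) and (a).

Since $C_\alpha V$ is reducible, (A1) and (3.5) show that the other product has an end congruent to $\pm\alpha$. Among all ways of writing that product as $\langle\alpha,\delta\rangle Y$, choose one for which the length $\ell'$ of $\langle\alpha,\delta\rangle$ is least. Here we allow $2\le\ell'\le h-2$.

A string of $Y$ crossing $\langle\alpha+\lambda,\delta\rangle$, but not $\langle\alpha,\delta\rangle$, would run from $\alpha$ to an interior point of $\langle\alpha,\delta\rangle$. This contradicts the choice of $\ell'$. So $U'=\langle\alpha+\lambda,\delta\rangle Y$ is also an irreducible sub-boundary of $C_\alpha V$. Its quotient is $U''=\langle\alpha-\lambda,\delta\rangle Y$.

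The function

$$\rho(\ell)=\frac{\sin(\pi(\ell-1)/h)}{\sin(\pi\ell/h)}$$

is strictly increasing for $1\le\ell\le h-1$. The values of $d$ on $U$, $U'$ and $U''$ are $d(V)$ times $\rho(\ell)$, $\rho(\ell')$ and $\rho(h-\ell')$ respectively. By (A3), one of the following holds.

1. $U$ is equivalent to $U'$. Then $\ell'=\ell$ and $\delta=\beta$.
2. $2\alpha\equiv0$ and $U$ is equivalent to $U''$. Then $\ell'=h-\ell$, so $\delta\equiv-\beta$ and $\alpha-\lambda\equiv-(\alpha+\lambda)$.

In both cases, the two chosen strings have the same pair, and so do their modifications in the two expressions for $U$. Since $\rho(\ell)<1$, the induction hypothesis applies to $U$. It shows that $X$ and $Y$ have the same multiset of pairs, which completes (c).

## Appendix C: Proof of the Functional Equations

### C.1 Reduction to a Left Vacuum

The bijection $f\mapsto f\cup$ identifies the transfer matrix of the pair $(C_wV',V)$ with that of $(V',C_wV)$. To check this, apply (2.3) three times, using $\cup_1\cup_1=\cup_3\cup_1$, to get

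$$R_1(\lambda-u+w)K'(\lambda-u)R_1(\lambda-u-w)\cup_2\cup_1=R_3(\lambda-u-w)R_2(u-w)\cup_1K'(\lambda-u)\cup_1 .$$

Moving $f$ through the two face operators lowers their indices by one. The identity $\cap_1R_2(\lambda-u-w)=\cap_2R_1(u+w)$ then produces $K^w(u)$.

By Proposition 1, $V'$ is a composition factor of a product of columns on $\Omega_1$, since $\Omega_L$ is itself such a factor. Its transfer matrix is a subquotient of that of the product, up to a scalar $g$.

Both normalisations satisfy (2.6), so $g(u)=g(\lambda-u)$. Such a rescaling preserves (3.7), with $T^q(u)$ multiplied by $\prod_{j=0}^{q-1}g(u+j\lambda)$. Moving the columns to the right preserves $Z$. We may therefore assume that

$$V'=\Omega_1,\qquad Z=z,\qquad D(u)=S_2K_2^{11}(u).$$

### C.2 The Fused Rows

Define $\mathbf K_0=1$ and

$$\mathbf K_q(w_1,\dots,w_q)=\mathbf K_{q-1}(w_2,\dots,w_q)\,R_{q-1}(w_1+w_q)\cdots R_1(w_1+w_2)\,K(w_1).\tag{C.1}$$

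These operators satisfy

$$\mathbf K_q(\dots,w_j,w_{j+1},\dots)\,R_j(w_j-w_{j+1})=R_{q-j}(w_j-w_{j+1})\,\mathbf K_q(\dots,w_{j+1},w_j,\dots).$$

For $j=1$ this follows from (2.5) and (2.2). For $j>1$ it follows from (2.2) and induction on $q$.

Set $w_j=u+(q-j)\lambda$. For $q\le L-1$, let $\phi^q$ be the component of $\mathbf K_q$ whose output path is $(1,2,\dots,q+1)$. Since $e_{q-j}$ has no component on this straight path, $\phi^q\cup_j=0$ for $1\le j<q$.

Let $p_k$ be the $q$-step path from $3$ to $q+1$ whose only downward step is the $k$-th. The relations $\phi^q\cup_k=0$ give

$$\phi^q(p_k)=(-1)^{k-1}\frac{s_2s_3}{s_{k+1}s_{k+2}}\,\phi^q(p_1).\tag{C.2}$$

For $q=L-1$, the path $p_{q-1}$ contains $(L,L-1,L)$, so $\phi^q(p_1)=0$.

Write $x=u+q\lambda$ and $y_j=2x-j\lambda$. For $V=\Omega_1$, the value $\nu^q$ of $\phi^q$ on the straight path satisfies $\nu^0=1$ and

$$\nu^{q+1}=\nu^q\prod_{j=1}^q[\lambda-y_j]=(-1)^q\,\nu^q\prod_{j=2}^{q+1}[y_j].$$

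For general $V$, put $E^q=\phi^q(1,\dots,q+1)/\nu^q$ and $H^q=\phi^q(p_1)/\nu^q$. We abbreviate $K_2^{11}(x)$ and $K_2^{31}(x)$ to $K^{11}$ and $K^{31}$. We shall use two instances of the standard four-term theta identity:

$$S_kS_{k+1}[y_k][y_{k+3}]-S_{k-1}S_{k+2}[y_{k+1}][y_{k+2}]=S_2[y_1][y_{2k+2}],\tag{C.3}$$

$$S_{q+2}[y_2][y_{q+1}]+S_q[y_0][y_{q+3}]=S_2S_{q+1}[y_1][y_{q+2}].\tag{C.4}$$

For $1\le q\le L-2$, evaluate $E^{q+1}$ from (C.1). The operator $K(x)$ either leaves $a_0=1$ or changes it to $3$.

In the first case the path stays straight, and the contribution is $E^qK^{11}$. In the second, the faces $R_1,\dots,R_{k-1}$ carry the downward step to position $k$, the face $R_k$ leaves it there, and the remaining faces act as scalars. By (2.1) and (C.2), the contribution is $H^qK^{31}$ times

$$[y_1]\sum_{k=1}^q\frac{S_2[y_{2k+2}]}{S_{k+1}S_{k+2}[y_k][y_{k+1}]}=\frac{S_q[y_{q+3}]}{S_{q+2}[y_{q+1}]},$$

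where the sum telescopes by (C.3). Hence

$$S_{q+2}[y_{q+1}]E^{q+1}=S_{q+2}[y_{q+1}]E^qK^{11}+S_q[y_{q+3}]H^qK^{31}.\tag{C.5}$$

This also holds for $q=L-1$ with the left side read as zero, because $S_h=0$ and $H^{L-1}=0$.

For a second relation, (C.1) shows that the row $(E^q,H^q)$ has the form $\psi K_2(x-\lambda)$, where the first component of $\psi$ is $E^{q-1}$. Boundary crossing on $V_1$ gives

$$\begin{pmatrix}[y_0]K^{11}\\-[y_2]K^{31}\end{pmatrix}=[y_0]\,K_2(\lambda-x)\big|_{V_1}.$$

Multiplying the row by this column and using boundary inversion, we find

$$[y_0]E^qK^{11}-[y_2]H^qK^{31}=[y_0]\,z(x-\lambda)\,E^{q-1}.\tag{C.6}$$

Eliminating $H^qK^{31}$ between (C.5) and (C.6), and applying (C.4), gives

$$S_{q+2}[y_2][y_{q+1}]E^{q+1}+S_q[y_0][y_{q+3}]\,z(x-\lambda)E^{q-1}=S_{q+1}[y_1][y_{q+2}]E^qD(x).$$

This is (3.7) for $1\le q\le L-1$, with

$$T^q(u)=S_{q+1}[2u+(q-2)\lambda]\,E^q\quad(0\le q\le L-1),\qquad T^L=0 .$$

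The case $q=0$ holds because $E^0=1$ and $E^1=K_2^{11}(u)$. This proves Theorem 2.
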